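\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\qed{\hfill$\square$\medskip}
\def\dim{\noindent{\bf Proof. }}
\def\<{\langle}
\def\>{\rangle}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\D{\mathbb D}
\def\cald{{\mathcal D}}
\def\calp{{\mathcal P}}
\def\cali{{\mathcal I}}
\def\cale{{\mathcal E}}
\def\calt{{\mathcal T}}
\def\eps{\varepsilon}
\def\TV{\operatorname{TV}}
\def\Tr{\operatorname{Tr}}
\def\Mat{\operatorname{Mat}}

\begin{document}
\title{Sharp partial smoothing of nonlinear delay transition semigroups acting on special functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
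\maketitle

\begin{abstract}
We consider a stochastic delay equation whose drift and uniformly elliptic diffusion coefficient are arbitrary Lipschitz functionals of the past, and we let its transition semigroup act on bounded Borel functions of finitely many integrals of the past trajectory. We show that continuity is gained at time $t$ if and only if an explicit matrix $\Lambda_t$, independent of the coefficients, is invertible, and we find the optimal modulus of continuity. It is $\delta\sqrt{\log(1/\delta)}$ for Lipschitz diffusion coefficients, and $\delta(1+\int_\delta^1\omega(r)^2dr/r)^{1/2}$ for those whose derivative has modulus of continuity $\omega$. Thus a gradient estimate holds throughout the latter class exactly when $\omega$ is square Dini. In that case the gradient blows up like $|\Lambda_t^{-1/2}|$.
\end{abstract}

\section{Introduction}

In this paper we study the regularizing effect of the stochastic delay equation in $\R^n$
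\begin{equation}\label{sde}
\left\{\begin{array}{l}
dy(t)=b(t,y_t)\,dt+\sigma(t,y_t)\,dW_t,\quad t\in[0,T],\\
y(\theta)=x(\theta),\quad\theta\in[-d,0],
\end{array}\right.
\end{equation}
where $y_t(\theta)=y(t+\theta)$. The state $y_t$ belongs to the space $\cald$ of cadlag functions from $[-d,0]$ to $\R^n$, with the supremum norm $\|\cdot\|$. We set $P_t[\phi](x)=\E\,\phi(y^x_t)$ and call $P_t$ the transition semigroup, even if the coefficients depend on time. Throughout, $b$ and $\sigma$ are Lipschitz on $\cald$, and $\sigma$, $\sigma^{-1}$ are bounded.

On arbitrary bounded functions $P_t$ is not regularizing for $t<d$, because part of the initial datum is still stored in the state. It becomes strong Feller for $t>d$ when $\sigma$ depends only on the present, see e.g. \cite{ERS} and \cite{WY}. When $\sigma$ depends on the past, the strong Feller property may fail at all times, see \cite{HMS}. One is therefore led to the \emph{special functions}
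\begin{equation}\label{special}
\phi(x)=\bar\phi(\calp x),\qquad \calp x=\int_{[-d,0]}\mu(d\theta)\,x(\theta),\qquad\bar\phi\in B_b(\R^m),
\end{equation}
where $\mu$ is a finite measure with values in $\Mat(m\times n)$. Masiero and Tessitore \cite{MT} proved that $P_t[\phi]$ is then differentiable, with
\begin{equation}\label{MT}
|\nabla P_t[\phi](x)h|\le C\,t^{-1/2}\|h\|\,\|\phi\|_\infty ,
\end{equation}
under three structural conditions. The matrix $\sigma$ is constant. The nonlinear part of the drift is a differentiable function of the same quantity $\calp x$ that enters $\phi$. Finally $m=n$ and $\mu(\{0\})$ is invertible; a measure whose density is nondegenerate at $0$ is also treated, with a stronger singularity.

Our purpose is to remove all three conditions and to determine the exact amount of smoothing. The answer is expressed through
\begin{equation}\label{Lambda}
M(s)=\mu([-(s\wedge d),0]),\qquad\Lambda_t=\int_0^tM(s)M(s)^*ds,\qquad (S_th)(\theta)=h((t+\theta)\wedge0).
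\end{equation}
Let $\lambda(t)$ be the smallest eigenvalue of $\Lambda_t$. If $\lambda(t)=0$ there is no smoothing. If $\lambda(t)>0$ we put
\begin{equation}\label{norm-t}
|h|_t=\|h\|+|\Lambda_t^{-1/2}\calp S_th|,
\end{equation}
so that $|h|_t\le C_{\mu,T}\lambda(t)^{-1/2}\|h\|$, and we prove that for $|h|_t\le1/2$
\begin{equation}\label{main-intro}
|P_t[\phi](x+h)-P_t[\phi](x)|\le C\,|h|_t\,\Theta(|h|_t)\,\|\phi\|_\infty,\qquad
\Theta(\delta)=\Big(1+\int_\delta^1\frac{\omega(r)^2}{r}\,dr\Big)^{1/2}.
\end{equation}
Here $\omega\equiv1$ if $\sigma$ is only Lipschitz (Theorem \ref{teo-lip}), and $\omega$ is a modulus of continuity of $\nabla\sigma$ if $\sigma$ is differentiable (Theorem \ref{teo-main}). The constant $C$ does not depend on $\mu$, nor on $t\le T$. In particular, if $\int_0^1\omega(r)^2dr/r<\infty$ and $b$ is G\^ateaux differentiable, then \eqref{MT} extends to
\begin{equation}\label{grad-intro}
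|\nabla P_t[\phi](x)h|\le C\,\lambda(t)^{-1/2}\|h\|\,\big(P_t[\phi^2](x)\big)^{1/2}.
\end{equation}
These estimates are optimal. The order $\lambda(t)^{-1/2}$ of the blow up is attained by every such equation at every point (Proposition \ref{prop-rate}). Moreover, for every $\mu$, every $t\le d$ with $\lambda(t)>0$ and every $\omega$ which is not square Dini, some equation attains the modulus in \eqref{main-intro} (Theorem \ref{teo-opt}). So the natural guess that \eqref{MT} holds for all elliptic diffusion coefficients with bounded derivative is false, even for $\calp x=x(0)$.

Partial smoothing was developed for Ornstein-Uhlenbeck semigroups in \cite{GM1}, and has been extended to larger classes of functions in \cite{GM2} and \cite{BG}, still for Gaussian dynamics. For smooth path dependent coefficients, Malliavin calculus gives smooth densities for $y(t)$, see \cite{KuSt}, and also for finite dimensional marginals and time averages, together with sensitivity formulae, see \cite{Ta}. Densities of $y(t)$ for rough coefficients are studied e.g. in \cite{BC} and \cite{Ro}. In \cite{BT} derivative estimates are obtained in dimension one, when the coefficients and the datum are functions of $(y(t),\int_0^ty\,dA)$ and $A$ satisfies bounds of power type. The coefficients there are only H\"older continuous, so those results are not contained in ours. For the general equation \eqref{sde}, Kulik and Scheutzow \cite{KS} prove a derivative formula for $\phi$ of class $C^1$, in which a term with $\nabla\phi$ remains.

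As in \cite{HMS} and \cite{KS}, we add a control to the equation and pay for it by the Girsanov theorem. As in \cite{HM}, the control comes from a regularized inverse of a Gramian and leaves a small error. The error is then removed by interpolation, in the spirit of \cite{BC} and \cite{Ro}. Two further points lead to sharp results. First, a Hardy type inequality bounds the controlled trajectory uniformly in $\mu$ and in the regularization, although the energy of the control diverges. Second, when $\sigma$ is differentiable, at each scale the adapted control cancels only the part of the error which is rough as a function of $W$. What is left is Malliavin differentiable and can be integrated by parts.

Section \ref{sec-lip} deals with Lipschitz coefficients, Section \ref{sec-diff} with differentiable diffusion coefficients, and Section \ref{sec-opt} with optimality.

\section{Partial smoothing for Lipschitz coefficients}\label{sec-lip}

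Let $W$ be a standard Wiener process in $\R^n$, on its canonical space and with its augmented filtration. We endow $\cald$ with the $\sigma$-field generated by the evaluations, and matrices with the Hilbert-Schmidt norm.

\begin{hypothesis}\label{ip}
The maps $b:[0,T]\times\cald\to\R^n$ and $\sigma:[0,T]\times\cald\to\Mat(n\times n)$ are measurable, $b(\cdot,0)$ is bounded, $\sigma$ takes invertible values, and for all $s,x,x'$
\[
|b(s,x)-b(s,x')|+|\sigma(s,x)-\sigma(s,x')|\le L\|x-x'\|,\qquad|\sigma(s,x)|+|\sigma(s,x)^{-1}|\le L .
\]
The map $\calp:\cald\to\R^m$ in \eqref{special} is onto.
\end{hypothesis}

The last requirement is no restriction, since $\R^m$ can be replaced by the image of $\calp$. It means that $\xi^*\mu\ne0$ for all $\xi\ne0$. Unless otherwise stated, $c$ and $C$ denote positive constants depending only on $n,m,L,T$ and on the exponent $p$ under consideration. We write $\|\cdot\|_p$ for the norm of $L^p(\P)$, and for processes defined up to time $t$ we set
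\[
\|J\|_{*,p}=\Big\|\sup_{-d\le s\le t}|J(s)|\Big\|_p,\qquad[H]_p=\sup_{0\le s\le t}\|H(s)\|_p,\qquad
\|v\|_p=\Big\|\Big(\int_0^t|v(s)|^2ds\Big)^{1/2}\Big\|_p .
\]
By Picard iteration, the Burkholder-Davis-Gundy (BDG) inequality and the Gronwall lemma, \eqref{sde} has a unique strong solution $y^x$, and $\|y^{x+h}-y^x\|_{*,p}\le C\|h\|$. We have to estimate
\[
\TV_t(x,x')=\sup\big\{|P_t[\phi](x)-P_t[\phi](x')|:\ \phi=\bar\phi\circ\calp,\ \|\bar\phi\|_\infty\le1\big\}.
\]

Fix $t\in(0,T]$ with $\lambda(t)>0$, and define
\[
\Pi=\Lambda_t^{-1/2}\calp,\qquad F^x=\Pi y^x_t,\qquad N(s)=\Lambda_t^{-1/2}M(t-s),\qquad Q(s)=\int_s^tN(r)N(r)^*dr .
\]
Then $P_t[\phi](x)=\E f(F^x)$ with $f=\bar\phi\circ\Lambda_t^{1/2}$. Let $z$ be a process with initial segment $z_0\in\cald$ which is an It\^o process on $[0,t]$. Integrating the identity $z_t(\theta)=(S_tz_0)(\theta)+\int_0^t1_{\{s\le t+\theta\}}dz(s)$ with respect to $\mu$, we get by the stochastic Fubini theorem
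\begin{equation}\label{repr}
\Pi z_t=\Pi S_tz_0+\int_0^tN(s)\,dz(s).
\end{equation}
Since $Q(0)=I$, $Q(t)=0$ and $Q'=-NN^*$, we also have
\begin{equation}\label{trace}
\int_0^t\Tr\big(g(Q(s))N(s)N(s)^*\big)\,ds=m\int_0^1g(q)\,dq,\qquad g\in C([0,1]).
\end{equation}
Indeed, for $g(q)=q^k$ it is enough to differentiate $\Tr Q^{k+1}$, and the general case follows by approximation.

For $0<\eta\le1/2$ let $R_\eta(s)=(Q(s)+\eta^2I)^{-1}$. Given a progressively measurable process $H$ in $\Mat(n\times n)$, we introduce a control which almost cancels the effect of $\int H\,dW$ on \eqref{repr}, and the resulting trajectory:
\[
V_\eta[H](s)=-N(s)^*\int_0^sR_\eta NH\,dW,\qquad\cali_\eta[H](s)=\int_0^sV_\eta[H](r)\,dr+\int_0^sH\,dW .
\]
We put $\cali_\eta[H]=0$ on $[-d,0]$. By \eqref{repr}, the error left by the control is
\begin{equation}\label{error}
\cale_\eta[H]:=\Pi\,\cali_\eta[H]_t=\int_0^t(I-QR_\eta)NH\,dW=\int_0^t\eta^2R_\eta NH\,dW .
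\end{equation}
The next two lemmas hold in any filtration with respect to which $W$ is a Wiener process.

\begin{lemma}\label{lem-op}
For $p\ge4$, for $\eta,\eta_0,\dots,\eta_K\in(0,1/2]$ and $0\le\tau\le\tau'\le t$,
\begin{gather}
\int_0^t|\eta^2R_\eta N|^2ds\le m\eta^2,\qquad\|\cale_\eta[H]\|_p\le C\eta[H]_p,\label{op1}\\
\Big\|\sum_{j=0}^KV_{\eta_j}[H^j]\Big\|_p^2\le C\sum_{i,j=0}^K[H^i]_p[H^j]_p\log\frac1{\eta_i\vee\eta_j},\label{op2}\\
\Big\|\sup_{\tau\le s\le\tau'}\big|\cali_\eta[H](s)-\cali_\eta[H](\tau)\big|\Big\|_p\le C\sqrt{\tau'-\tau}\;[H1_{[0,\tau']}]_p .\label{op3}
\end{gather}
\end{lemma}
\dim The first bound in \eqref{op1} is \eqref{trace} with $g(q)=\eta^4(q+\eta^2)^{-2}$. The second follows from the BDG and Minkowski inequalities.

The sum in \eqref{op2} is a stochastic integral with values in the Hilbert space $L^2([0,t],\R^n)$. At time $r$ its integrand has Hilbert-Schmidt norm $|\sum_jQ^{1/2}R_{\eta_j}NH^j|(r)$. Let $(\xi_l)$ be an orthonormal basis of eigenvectors of $Q(r)$, with eigenvalues $q_l$, and let $g(q)=\sum_j[H^j]_p\sqrt q/(q+\eta_j^2)$. Then, at time $r$,
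\[
\Big\|\sum_jQ^{1/2}R_{\eta_j}NH^j\Big\|_p^2\le\sum_l\Big\|\sum_j\frac{\sqrt{q_l}}{q_l+\eta_j^2}\,\xi_l^*NH^j\Big\|_p^2
\le\sum_lg(q_l)^2|N^*\xi_l|^2=\Tr\big(g(Q)^2NN^*\big).
\]
By the BDG inequality and \eqref{trace}, the left hand side of \eqref{op2} is at most $C\int_0^1g^2dq$. It remains to observe that
\[
\int_0^1\frac{q\,dq}{(q+\eta_i^2)(q+\eta_j^2)}\le\int_0^1\frac{dq}{q+(\eta_i\vee\eta_j)^2}\le3\log\frac1{\eta_i\vee\eta_j}.
\]

To prove \eqref{op3}, take a deterministic $w\in L^2([0,t],\R^n)$ and set $\psi(r)=\int_r^tNw\,ds$, $k=N^*R_\eta\psi$. Since $R_\eta'=R_\eta NN^*R_\eta$,
\[
\frac d{dr}\<R_\eta\psi,\psi\>=|k|^2-2\<k,w\>.
\]
We integrate over $[0,t]$ and use $\psi(t)=0$. This gives $\int|k|^2\le2\int\<k,w\>$, whence the Hardy type inequality $|k|_{L^2}\le2|w|_{L^2}$. Moreover
\[
\int_0^t\<w,V_\eta[H]\>\,ds=-\int_0^t\<k,H\,dW\>.
\]
Choose $w=\xi1_{[s,s']}$ with $|\xi|=1$, so that $k$ vanishes after $s'$. The BDG inequality yields
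\[
\|\cali_\eta[H](s')-\cali_\eta[H](s)\|_p\le C\sqrt{s'-s}\;[H1_{[0,s']}]_p .
\]
Hence the largest increment over the $2^j$ dyadic subintervals of $[\tau,\tau']$ has $L^p$ norm at most $C2^{j/p-j/2}\sqrt{\tau'-\tau}\,[H1_{[0,\tau']}]_p$. As $\cali_\eta[H]$ has continuous paths, summation over $j$ gives \eqref{op3}.
\qed

The constant in \eqref{op3} does not depend on $\eta$. This allows us to use the control in feedback form.

\begin{lemma}\label{lem-feed}
Let $p\ge4$, and let $A(s,\cdot):\cald\to\Mat(n\times n)$ be a progressively measurable family of random maps which are $L$-Lipschitz and vanish at $0$. Let $U$ be an adapted process, cadlag on $[-d,0]$ and continuous on $[0,t]$, with $\|U\|_{*,p}<\infty$. Then the equation
\[
J=U+\cali_\eta[H],\qquad H(s)=A(s,J_s),
\]
has a unique solution in the same class, and $\|J\|_{*,p}\le C\|U\|_{*,p}$.
\end{lemma}
\dim Divide $[0,t]$ into intervals $[\tau,\tau']$ such that $CL\sqrt{\tau'-\tau}\le1/2$, with the constant of \eqref{op3}. The number of intervals needed depends only on $n,m,L,T,p$. Once $J$ is known up to time $\tau$, the right hand side is a contraction on its extensions to $[\tau,\tau']$, by \eqref{op3}. The same estimate shows that $\beta(\tau)=\|\sup_{s\le\tau}|J(s)|\|_p$ satisfies $\beta(\tau')\le\beta(\tau)+2\|U\|_{*,p}+\frac12\beta(\tau')$. Since $\beta(0)\le\|U\|_{*,p}$, the bound follows by iteration.
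\qed

The error \eqref{error} will be removed by the following interpolation.

\begin{lemma}\label{lem-int}
Let $\Theta$ be given by \eqref{main-intro}, with a measurable $\omega:(0,1]\to[0,1]$. Assume that for all $x,h\in\cald$, $\eta\in(0,1/2]$ and $f\in C_b^1(\R^m)$
\begin{align}
|\E\nabla f(F^x)|&\le C\big(\Theta(\eta)\|f\|_\infty+\eta\|\nabla f\|_\infty\big),\label{int1}\\
|\E f(F^{x+h})-\E f(F^x)|&\le C|h|_t\big(\Theta(\eta)\|f\|_\infty+\eta\|\nabla f\|_\infty\big).\label{int2}
\end{align}
Then $\TV_t(x,x+h)\le C|h|_t\Theta(|h|_t)$ whenever $0<|h|_t\le1/2$.
\end{lemma}
\dim It suffices to test against continuous $f$ with $|f|\le1$. Put $\delta=|h|_t$, and let $f_r$ be the convolution of $f$ with $\mathcal N(0,r^2I)$. Then $\partial_rf_r=r\Delta f_r$, $|\nabla f_r|\le C/r$ and $|\nabla^2f_r|\le C/r^2$. We apply \eqref{int1} to the partial derivatives of $f_r$, with $\eta=r$, and get $|\partial_r\E f_r(F^x)|\le C\Theta(r)$. Since $\Theta(r)\le\Theta(\delta)+\sqrt{\log(\delta/r)}$ for $r\le\delta$,
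\[
|\E f(F^x)-\E f_\delta(F^x)|\le C\int_0^\delta\Theta(r)\,dr\le C\delta\,\Theta(\delta),
\]
and the same holds at $x+h$. Finally \eqref{int2} with $\eta=\delta$ gives $|\E f_\delta(F^{x+h})-\E f_\delta(F^x)|\le C\delta\Theta(\delta)$.
\qed

\begin{theorem}\label{teo-lip}
Assume Hypothesis \ref{ip} and let $t\in(0,T]$.
\begin{itemize}
\item[(i)] If $\lambda(t)=0$, then $t\le d$ and $P_t[\phi]$ is discontinuous for some special function $\phi$.
\item[(ii)] If $\lambda(t)>0$, then $P_t[\phi]$ is uniformly continuous for every special function $\phi$. More precisely, for all $x,h\in\cald$ with $0<|h|_t\le1/2$,
\begin{equation}\label{stima-lip}
c\,|h|_t-C\|h\|\le\TV_t(x,x+h)\le C\,|h|_t\sqrt{\log(1/|h|_t)},
\end{equation}
where $c,C>0$ depend only on $n,m,L,T$.
\end{itemize}
\end{theorem}
\dim (i) Let $\Lambda_t\xi=0$, $\xi\ne0$. Then $\xi^*M=0$ a.e. on $[0,t]$, hence everywhere on $[0,t)$ by right continuity. So the nonzero measure $\xi^*\mu$ is carried by $[-d,-t]$. It follows that $t\le d$ and that $\xi^*\calp y^x_t=\xi^*\calp S_tx$ is a deterministic, nonzero linear functional of $x$. We take $\bar\phi=\operatorname{sign}\<\xi,\cdot\>$.

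(ii) We begin with the upper bound. For $h\in\cald$ and $a\in\R^m$ let $\delta=|h|_t+|a|$, and define the deterministic path
\begin{equation}\label{U}
U=h\ \text{ on }[-d,0],\qquad U(s)=h(0)+\int_0^sN(r)^*(a-\Pi S_th)\,dr,\quad s\in[0,t].
\end{equation}
Since $Q(0)=I$, we have $|U'|_{L^2(0,t)}\le\delta$ and $\sup|U|\le C\delta$, and \eqref{repr} gives $\Pi U_t=a$. Write $y=y^x$. By Lemma \ref{lem-feed} we can solve
\[
J=U+\cali_\eta[H],\qquad H(s)=\sigma(s,y_s+J_s)-\sigma(s,y_s),
\]
and $\|J\|_{*,4}+[H]_4\le C\delta$. Put $v=U'+V_\eta[H]$. The process $\tilde y=y+J$ solves \eqref{sde} with initial datum $x+h$ and with $W$ replaced by $\tilde W=W+\int_0^\cdot u\,ds$, where
\begin{equation}\label{u}
u(s)=\sigma(s,\tilde y_s)^{-1}\big(v(s)+b(s,y_s)-b(s,\tilde y_s)\big).
\end{equation}
By \eqref{op2}, $\|u\|_2\le C\delta\sqrt{\log(1/\eta)}$. We now use the standard bound, see e.g. \cite[Section 3]{KS},
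\begin{equation}\label{pinsker}
|\E f(\Pi\tilde y_t)-\E f(F^{x+h})|\le\|u\|_2\|f\|_\infty .
\end{equation}
Let us recall its proof. If $\int_0^t|u|^2ds$ is bounded, $\tilde W$ is a Wiener process under a probability $\tilde\P$ with $\E\log(d\P/d\tilde\P)=\|u\|_2^2/2$, and \eqref{pinsker} follows from uniqueness in law and Pinsker's inequality. In general one switches $u$ off when $\int|u|^2ds$ reaches a given level, and lets that level tend to infinity.

On the other hand $\Pi\tilde y_t=F^x+a+\cale_\eta[H]$. So \eqref{op1} and \eqref{pinsker} give, for $f\in C^1_b(\R^m)$,
\[
|\E f(F^{x+h})-\E f(F^x+a)|\le C(|h|_t+|a|)\big(\sqrt{\log(1/\eta)}\,\|f\|_\infty+\eta\|\nabla f\|_\infty\big).
\]
Taking $h=0$ and $a\to0$ we obtain \eqref{int1}, and taking $a=0$ we obtain \eqref{int2}, both with $\omega\equiv1$. Lemma \ref{lem-int} yields the upper bound.

For the lower bound, let $z$ be the solution of \eqref{sde} with $\sigma$ replaced by $0$. The Gronwall lemma gives $\|y^x-z\|_{*,2}\le C$. By \eqref{repr} and the equality $\int_0^t|N|^2ds=m$,
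\[
\|F^x-\Pi z_t\|_2\le C,\qquad\|F^{x+h}-F^x-\Pi S_th\|_2\le C\|h\|.
\]
Write $\Pi S_th=\beta\xi$ with $|\xi|=1$ and $0\le\beta\le1/2$, and let $f=\tanh\<\xi,\cdot-\Pi z_t\>$. With probability at least $1/2$, $F^x-\Pi z_t$ lies in a ball of radius $C$ centered at $0$. As $\tanh'>0$, it follows that $\E f(F^x+\beta\xi)-\E f(F^x)\ge c\beta$. Hence
\begin{equation}\label{lower}
\E f(F^{x+h})-\E f(F^x)\ge c\,|\Pi S_th|-C\|h\|,
\end{equation}
and the proof is complete.
\qed

\begin{remark}\rm
If $\sigma$ does not depend on $x$, then $H=0$ and $J=U$ in this proof, and \eqref{pinsker} gives $\TV_t(x,x+h)\le C|h|_t$ at once. This argument also works in the space $\mathcal H=\R^n\oplus L^2([-d,0],\R^n)$ of \cite{MT}, with $|h|_{\mathcal H}$ in place of $\|h\|$. It is enough that $\calp$ be bounded on $\mathcal H$, and that $b$ be the sum of an integral of $x$ against a finite measure and of a Lipschitz map on $\mathcal H$. Indeed the drift enters only through $\int_0^t|b(s,y_s+U_s)-b(s,y_s)|^2ds$, which is then bounded by a multiple of $\int_{-d}^t|U|^2ds$.
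\end{remark}

\section{From Lipschitz to differentiable diffusion coefficients}\label{sec-diff}

In this Section we show how the logarithm in \eqref{stima-lip} decreases, and eventually disappears, as $\sigma$ becomes more regular. The drift is still only Lipschitz.

\begin{hypothesis}\label{ip-om}
The function $\omega:[0,\infty)\to[0,1]$ is continuous, nondecreasing and concave, with $\omega(0)=0$ and $\omega(1)=1$. For every $s$ the map $\sigma(s,\cdot)$ is Fr\'echet differentiable, and
\[
|\nabla\sigma(s,x)h-\nabla\sigma(s,x')h|\le L\,\omega(\|x-x'\|)\,\|h\|,\qquad x,x',h\in\cald .
\]
\end{hypothesis}

By concavity, for $0<\rho\le1$ and $r\ge0$,
\begin{equation}\label{concave}
\omega(\rho)\ge\rho,\qquad\omega(\rho)\min(1,r/\rho)\le\omega(r)\le\omega(\rho)(1+r/\rho).
\end{equation}
We assume Hypotheses \ref{ip} and \ref{ip-om}, fix $x$ and a time $t$ with $\lambda(t)>0$, and write $y=y^x$, $F=F^x$, $A(s)=\nabla\sigma(s,y_s)$. The process $A(s)J_s$ is denoted by $AJ$. We consider the controlled linear equation
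\begin{equation}\label{lin}
dJ(s)=v(s)\,ds+A(s)J_s\,dW_s,\qquad J_0=h .
\end{equation}
We denote by $D$ the Malliavin derivative and by $\|\cdot\|_{1,p}$ the norm of $\D^{1,p}$, see \cite{Nu}. The first lemma is Bismut's variation argument, written with difference quotients since $b$ need not be differentiable.

\begin{lemma}\label{lem-var}
Let $v$ be progressively measurable with $\|v\|_8<\infty$, let $J$ solve \eqref{lin}, and let $f\in C^1_b(\R^m)$. Then
\begin{equation}\label{var1}
\limsup_{\eps\searrow0}\Big|\frac{\E f(F^{x+\eps h})-\E f(F)}\eps-\E\<\nabla f(F),\Pi J_t\>\Big|\le C(\|h\|+\|v\|_8)\|f(F)\|_2 .
\end{equation}
If $h=0$, then for every real valued $\Xi\in\D^{1,4}$
\begin{equation}\label{var2}
\big|\E[\Xi\,\<\nabla f(F),\Pi J_t\>]\big|\le C\|v\|_8\|\Xi\|_{1,4}\|f(F)\|_2 .
\end{equation}
\end{lemma}
\dim Put $\kappa=\|h\|+\|v\|_8$, and let $J^\eps$ solve
\[
dJ^\eps(s)=\eps v(s)\,ds+\big(\sigma(s,y_s+J^\eps_s)-\sigma(s,y_s)\big)dW_s,\qquad J^\eps_0=\eps h .
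\]
The BDG inequality, the Gronwall lemma and dominated convergence give $\|J^\eps\|_{*,8}\le C\eps\kappa$ and $\|J^\eps-\eps J\|_{*,2}=o(\eps)$. Define $u^\eps$ by \eqref{u}, with $\tilde y=y+J^\eps$ and with $\eps v$ in place of $v$. Then $\|u^\eps\|_8\le C\eps\kappa$. We switch $u^\eps$ off when $\int|u^\eps|^2ds$ reaches $1$, which happens with probability $O(\eps^8)$. Set
\[
W^\eps=W+\int_0^\cdot u^\eps ds,\qquad Z^\eps(s)=\exp\Big(-\int_0^s\<u^\eps,dW\>-\frac12\int_0^s|u^\eps|^2dr\Big).
\]
We have $\|\sup Z^\eps\|_8\le C$ and $dZ^\eps=-Z^\eps\<u^\eps,dW\>$, so that $\|Z^\eps(t)-1\|_4\le C\eps\kappa$.

Let $\Xi=\Xi(W)$ be a smooth cylindrical functional, bounded together with its derivatives. Then $|\Xi(W^\eps)-\Xi|\le|D\Xi|\,|u^\eps|_{L^2}+C_\Xi|u^\eps|^2_{L^2}$, and therefore
\[
\|Z^\eps(t)\,\Xi(W^\eps)-\Xi\|_2\le C\eps\kappa\|\Xi\|_{1,4}+O(\eps^2).
\]
Unless $u^\eps$ has been switched off, $y+J^\eps$ is the solution of \eqref{sde} starting from $x+\eps h$ and driven by $W^\eps$. By the Girsanov theorem,
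\begin{align*}
\E[\Xi f(F^{x+\eps h})]&=\E\big[Z^\eps(t)\Xi(W^\eps)f(F+\Pi J^\eps_t)\big]+o(\eps)\\
&=\E\big[(Z^\eps(t)\Xi(W^\eps)-\Xi)f(F+\Pi J^\eps_t)\big]+\E[\Xi f(F)]+\eps\,\E[\Xi\<\nabla f(F),\Pi J_t\>]+o(\eps).
\end{align*}
The first term in the last line has absolute value at most $C\eps\kappa\|\Xi\|_{1,4}\|f(F)\|_2+o(\eps)$. For $\Xi=1$ we obtain \eqref{var1}. For $h=0$ we obtain \eqref{var2}, which extends to $\D^{1,4}$ by density.
\qed

Next we need a way of smoothing functionals of $W$. Let $\hat W$ be an independent copy of $W$. For $0<\vartheta<1$ put $W'=\sqrt{1-\vartheta^2}\,W+\vartheta\hat W$. For $X=X(W)$ let $X'=X(W')$ and $\calt_\vartheta X=\E[X'\mid W]$. This is Mehler's formula for the Ornstein-Uhlenbeck semigroup on the Wiener space; for a systematic use of $X'-X$ as a measure of smoothness see \cite{GY}. The operator $\calt_\vartheta$ is a contraction in $L^p$ and preserves progressive measurability. For $p\ge2$,
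\begin{equation}\label{mehler}
\|X-\calt_\vartheta X\|_p\le\|X'-X\|_p,\qquad\|D\calt_\vartheta X\|_p\le\vartheta^{-1}\|X\|_p,\qquad\|X'-X\|_p\le C\vartheta\|DX\|_p .
\end{equation}
The first inequality is Jensen's. The second follows from
\[
\<D\calt_\vartheta X,w\>_{L^2}=\vartheta^{-1}\sqrt{1-\vartheta^2}\;\E\Big[X'\int\<w,d\hat W\>\,\Big|\,W\Big].
\]
The third is the Maurey-Pisier inequality \cite{Pi}, which is obtained by differentiating $X(W\cos\alpha+\hat W\sin\alpha)$ with respect to $\alpha$.

In the filtration of $(W,\hat W)$, the process $W'-W$ is a standard Wiener process multiplied by a constant not larger than $\sqrt2\,\vartheta$. Since $\sigma$ is bounded, subtracting the equations for $y'$ and $y$ and using the Gronwall lemma we get
\begin{equation}\label{ydec}
\|y'-y\|_{*,p}\le C\vartheta .
\end{equation}

The following construction is the main step of the paper.

\begin{proposition}\label{prop-control}
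Let $h\in\cald$, $a\in\R^m$, $\delta=|h|_t+|a|$ and $0<\eta\le\zeta\le1/2$. There is a progressively measurable control $v$ such that the solution of \eqref{lin} satisfies $\Pi J_t=a+G+\cale$, where for every $p\ge4$
\[
\|G\|_{1,p}\le C\zeta\delta,\qquad\|\cale\|_p\le C\eta\delta,\qquad\|v\|_p\le C\delta\big(\sqrt{\log(1/\zeta)}+\Theta(\eta)\big).
\]
\end{proposition}
\dim By homogeneity we assume $\delta=1$.

\emph{Step 1: the scales.} Put $\rho_0=\zeta$. As long as $\rho_k>\eta$, we set $\omega_k=\omega(\rho_k)$, take the largest $\rho\in(0,\rho_k^2]$ with $\omega(\rho)\le\omega_k/2$, and put $\rho_{k+1}=\rho\vee\eta$. The procedure ends at an index $K\ge0$ with $\rho_K=\eta$. We have
\begin{equation}\label{scales}
\rho_k\le\rho_{k-1}^2,\qquad\omega_k\le\omega_{k-1}/2,\qquad1\le k<K .
\end{equation}
In particular $\rho_k\le2^{-2^k}$ for $k<K$, and $\sum_{k<K}\omega_k\le2$. We claim that
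\begin{equation}\label{sum}
\sum_{k=1}^K\omega_{k-1}^2\log\frac1{\rho_k}\le24\,\Theta(\eta)^2 .
\end{equation}
Let $\gamma_k=\int_{\rho_k}^{\sqrt{\rho_k}}\omega(r)^2dr/r$, so that $\gamma_k\ge\frac12\omega(\rho_k)^2\log(1/\rho_k)$. If $\rho_k\ge\rho_{k-1}^2$, the $k$-th term in \eqref{sum} is at most $4\gamma_{k-1}$. Otherwise $\omega(\rho_k)\ge\omega_{k-1}/2$, by the maximality of $\rho$, and the term is at most $8\gamma_k$. All the intervals $(\rho_k,\sqrt{\rho_k})$ lie in $[\eta,1]$, and those with $k<K$ are disjoint. So $\sum_{k\le K}\gamma_k\le2\Theta(\eta)^2$, and \eqref{sum} follows.

\emph{Step 2: the recursion.} We write $V_k,\cali_k,\cale_k$ for the operators of Section \ref{sec-lip} with parameter $\rho_k^5$, and we put $\vartheta_k=\rho_k^4$. Let $U$ be given by \eqref{U}. Using Lemma \ref{lem-feed}, we define successively, for $k=0,\dots,K$,
\begin{equation}\label{rec}
J^k=U+\cali_k[H^k]+\sum_{j<k}(\cali_j-\cali_{j+1})[\bar H^j],\qquad H^k=AJ^k,
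\end{equation}
and $\bar H^k=\calt_{\vartheta_k}H^k$ if $k<K$. Let $\beta_k(p)=\|J^k\|_{*,p}$. Lemma \ref{lem-feed} and \eqref{op3} give $\beta_k(p)\le C(1+\sum_{j<k}\beta_j(p))$, hence the crude bound $\beta_k(p)\le C^{k+1}$ for every $p\ge4$. Since $\rho_k\le2^{-2^k}$,
\begin{equation}\label{crude}
\rho_k\sum_{j\le k}\beta_j(2p)\le C,\qquad k<K .
\end{equation}

\emph{Step 3: uniform estimates.} Fix $k<K$, and let primes refer to $\vartheta=\vartheta_k$. Let $\cali'_j$ be the operator $\cali_j$ built with $W'$ in place of $W$. Then $\cali''_j=\cali_j'-\cali_j$ is the one built with $W'-W$. Subtracting \eqref{rec} from its primed version, we see that $Y=(J^k)'-J^k$ satisfies
\begin{align*}
Y=\cali'_k[A'Y]&+\cali_k'[(A'-A)J^k]+\sum_{j<k}(\cali'_j-\cali'_{j+1})[(\bar H^j)'-\bar H^j]\\
&+\cali''_k[H^k]+\sum_{j<k}(\cali''_j-\cali''_{j+1})[\bar H^j].
\end{align*}
By \eqref{concave}, \eqref{ydec} and \eqref{crude},
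\[
[(A'-A)J^k]_p\le L\omega_k\big(\beta_k(p)+\rho_k^{-1}\|y'-y\|_{*,2p}\,\beta_k(2p)\big)\le C\omega_k(1+\beta_k(p)).
\]
For $j<k$ we have $\vartheta_k/\vartheta_j\le\rho_k^2$ by \eqref{scales}, so the last two inequalities in \eqref{mehler} give
\[
[(\bar H^j)'-\bar H^j]_p\le C\rho_k^2\,\beta_j(p).
\]
By \eqref{op3}, the terms containing $\cali''$ have total norm $\|\cdot\|_{*,p}$ at most $C\vartheta_k\sum_{j\le k}\beta_j(p)$. We apply Lemma \ref{lem-feed} in the filtration of $(W,\hat W)$, and then \eqref{crude} and $\rho_k\le\omega_k$:
\[
\|Y\|_{*,p}\le C\omega_k(1+\beta_k(p))+C\rho_k^2\sum_{j\le k}\beta_j(p)\le C\omega_k(1+\beta_k(p)).
\]
Since $(H^k)'-H^k=A'Y+(A'-A)J^k$, the first inequality in \eqref{mehler} yields
\[
[H^k-\bar H^k]_p\le C\omega_k(1+\beta_k(p)).
\]
Now \eqref{rec} implies
\[
J^{k+1}-J^k=\cali_{k+1}[A(J^{k+1}-J^k)]+(\cali_{k+1}-\cali_k)[H^k-\bar H^k],
\]
so that $\|J^{k+1}-J^k\|_{*,p}\le C\omega_k(1+\beta_k(p))$, again by Lemma \ref{lem-feed} and \eqref{op3}. Thus $1+\beta_{k+1}(p)\le(1+C\omega_k)(1+\beta_k(p))$. As $\sum\omega_k\le2$, we conclude that
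\begin{equation}\label{unif}
[H^k]_p\le C\quad(k\le K),\qquad[H^k-\bar H^k]_p+[H^{k+1}-H^k]_p\le C\omega_k\quad(k<K).
\end{equation}

\emph{Step 4: conclusion.} The martingale parts cancel in $(\cali_j-\cali_{j+1})[\bar H^j]$. Put $\bar H^K=H^K$ and $\bar H^{-1}=0$. A summation by parts shows that $J=J^K$ solves \eqref{lin} with
\[
v=N^*(a-\Pi S_th)+\sum_{j=0}^KV_j[\bar H^j-\bar H^{j-1}].
\]
Set $\omega_{-1}=2$. By \eqref{unif} and \eqref{scales}, we have $[\bar H^j-\bar H^{j-1}]_p\le C\omega_{j-1}$, and $\omega_{j-1}\le2^{i-j}\omega_{i-1}$ for $0\le i\le j\le K$. Hence \eqref{op2} and \eqref{sum} give
\[
\|v\|_p^2\le C+C\sum_{i=0}^K\omega_{i-1}^2\log\frac1{\rho_i}\le C\big(\log(1/\zeta)+\Theta(\eta)^2\big).
\]
Moreover, by \eqref{rec}, $\Pi J_t=a+G+\cale$ with
\[
\cale=\cale_K[H^K],\qquad G=\sum_{j<K}(\cale_j-\cale_{j+1})[\bar H^j].
\]
By \eqref{op1}, $\|\cale\|_p\le C\eta^5$. The $j$-th term of $G$ has the form $\int_0^tk_j\bar H^jdW$, where $k_j$ is deterministic and $|k_j|_{L^2}\le C\rho_j^5$. Its Malliavin derivative at time $s$ is $k_j(s)\bar H^j(s)+\int_s^tk_jD_s\bar H^jdW$. By \eqref{mehler} and \eqref{unif}, $\sup_r\|\bar H^j(r)\|_{1,p}\le C/\vartheta_j$. The BDG inequality therefore gives
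\[
\|G\|_{1,p}\le C\sum_{j<K}\rho_j^5/\vartheta_j=C\sum_{j<K}\rho_j\le C\zeta .
\]
\qed

We can now prove our main result.

\begin{theorem}\label{teo-main}
Assume Hypotheses \ref{ip} and \ref{ip-om}. There is a constant $C$, depending only on $n,m,L,T$, such that the following holds for every $t\in(0,T]$ with $\lambda(t)>0$ and all $x,h\in\cald$.
\begin{itemize}
\item[(i)] If $0<|h|_t\le1/2$, then
\[
\TV_t(x,x+h)\le C\,|h|_t\Big(1+\int_{|h|_t}^1\frac{\omega(r)^2}r\,dr\Big)^{1/2}.
\]
\item[(ii)] If $\omega$ is square Dini, that is $\Theta(0)<\infty$, then $\TV_t(x,x+h)\le C\Theta(0)|h|_t$.
\item[(iii)] If $\Theta(0)<\infty$ and $b(s,\cdot)$ is G\^ateaux differentiable for all $s$, then $P_t[\phi]$ is G\^ateaux differentiable on $\cald$ for every special function $\phi$, and
\[
|\nabla P_t[\phi](x)h|\le C\,\Theta(0)\,|h|_t\,\big(P_t[\phi^2](x)\big)^{1/2}.
\]
\end{itemize}
\end{theorem}
\dim Let $f\in C^1_b(\R^m)$ and $\eta\in(0,1/2]$, and put $\Gamma=\Theta(\eta)\|f(F)\|_2+\eta\|\nabla f\|_\infty$. We first prove that for every $\R^m$-valued $\Xi\in\D^{1,16}$
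\begin{equation}\label{ibp}
|\E\<\nabla f(F),\Xi\>|\le C\,\Gamma\,\|\Xi\|_{1,16}.
\end{equation}
For $l\ge1$ we apply Proposition \ref{prop-control} with $h=0$, with $\zeta=2^{-l}$, with $\eta\wedge2^{-l}$ in place of $\eta$, and with $a$ running through the canonical basis of $\R^m$. The $m$ vectors $\Pi J_t$ so obtained are the columns of a random matrix $I+G^{(l)}+\cale^{(l)}$, where
\[
\|G^{(l)}\|_{1,p}\le C2^{-l},\qquad\|\cale^{(l)}\|_p\le C\eta .
\]
Since $\Theta(2^{-l})\le\sqrt{1+l}$, the corresponding controls satisfy $\|v\|_8\le C\sqrt l\,\Theta(\eta)$.

Take a smooth $\chi:\Mat(m\times m)\to[0,1]$, equal to $1$ on $\{|G|\le1/4\}$ and to $0$ on $\{|G|\ge1/2\}$, and define
\[
\pi_l=\chi(G^{(l)})\prod_{1\le j<l}\big(1-\chi(G^{(j)})\big),\qquad\Xi_l=\pi_l\,(I+G^{(l)})^{-1}\Xi ,
\]
with $\Xi_l=0$ where $\pi_l=0$. Since $G^{(l)}\to0$ a.s., we have $\sum_l\pi_l=1$ a.s. Let $B_l=\{|G^{(l-1)}|\ge1/4\}$ for $l\ge2$, and let $B_1$ be the whole space. The Chebyshev inequality gives $\P(B_l)\le C2^{-8l}$. The map $G\mapsto\chi(G)(I+G)^{-1}$ is smooth with compact support, so by the chain rule
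\[
|\Xi_l|+|D\Xi_l|\le C\,1_{B_l}\,(|\Xi|+|D\Xi|)\Big(1+\sum_{j\le l}|DG^{(j)}|\Big).
\]
H\"older's inequality with exponents $8,16,16$ yields $\|\Xi_l\|_{1,4}\le C2^{-l}\|\Xi\|_{1,16}$. We write
\[
\pi_l\,\Xi=(I+G^{(l)}+\cale^{(l)})\,\Xi_l-\cale^{(l)}\Xi_l
\]
and apply \eqref{var2} to each column, with the corresponding component of $\Xi_l$ as multiplier. We obtain $|\E\<\nabla f(F),\pi_l\Xi\>|\le C\sqrt l\,2^{-l}\,\Gamma\|\Xi\|_{1,16}$, and summation over $l$ proves \eqref{ibp}.

For constant $\Xi$, \eqref{ibp} gives \eqref{int1}. Next we apply Proposition \ref{prop-control} to the given $h$, with $a=0$ and $\zeta=1/2$. Then $\Pi J_t=G+\cale$, and \eqref{ibp} with $\Xi=G$ shows that $|\E\<\nabla f(F),\Pi J_t\>|\le C|h|_t\Gamma$. By \eqref{var1},
\[
\limsup_{\eps\searrow0}\eps^{-1}|\E f(F^{x+\eps h})-\E f(F^x)|\le C|h|_t\,\Gamma .
\]
This holds at every $x$, and $s\mapsto\E f(F^{x+sh})$ is Lipschitz because $f$ is. Therefore
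\begin{equation}\label{segment}
|\E f(F^{x+h})-\E f(F^x)|\le C|h|_t\Big\{\Theta(\eta)\Big(\int_0^1\E f(F^{x+sh})^2ds\Big)^{1/2}+\eta\|\nabla f\|_\infty\Big\}.
\end{equation}
In particular \eqref{int2} holds, and (i) follows from Lemma \ref{lem-int}.

If $\Theta(0)<\infty$, we let $\eta\to0$ in \eqref{segment}:
\begin{equation}\label{L2}
|\E f(F^{x+h})-\E f(F^x)|\le C\Theta(0)|h|_t\Big(\int_0^1\E f(F^{x+sh})^2ds\Big)^{1/2}.
\end{equation}
This inequality involves three probability measures on $\R^m$, and $C^1_b(\R^m)$ is dense in the space $L^2$ of their sum. So \eqref{L2} holds for all $f\in B_b(\R^m)$, which proves (ii).

Finally let $b$ be G\^ateaux differentiable. By the Gronwall lemma and dominated convergence, $\eps^{-1}(y^{x+\eps h}-y^x)$ converges in the norm $\|\cdot\|_{*,2}$ to the solution of the linearized equation, which is linear in $h$. Thus, for $f\in C^1_b(\R^m)$, the map $x\mapsto\E f(F^x)$ has a G\^ateaux derivative $\ell_f$ at $x$. By \eqref{L2},
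\[
|\ell_f(h)|\le C\Theta(0)|h|_t\|f(F^x)\|_2 .
\]
Given $f\in B_b(\R^m)$, choose $f_k\in C_b^1(\R^m)$ with $\|(f-f_k)(F^x)\|_2\to0$. Then $\ell_{f_k}$ converges in $\cald^*$ to a functional $\ell_f$ which satisfies the same bound. We apply \eqref{L2} to $f-f_k$ and $\eps h$. The map $x\mapsto\E(f-f_k)^2(F^x)$ is continuous by (ii), so
\[
\limsup_{\eps\to0}\Big|\frac{\E f(F^{x+\eps h})-\E f(F^x)}{\eps}-\ell_{f_k}(h)\Big|\le C\Theta(0)|h|_t\|(f-f_k)(F^x)\|_2 .
\]
Letting $k\to\infty$ we obtain (iii).
\qed

\begin{remark}\rm
The hypotheses are invariant under shifts of time, so the results apply to the transition operators $P_{s,T}$, with $t=T-s$. In particular, let $w(s,x)=P_{s,T}[\phi](x)$ be the mild solution, in the sense of \cite[Section 4.1]{MT}, of the linear Kolmogorov equation associated with \eqref{sde}. Under the assumptions of (iii) it is differentiable in $x$ whenever $\lambda(T-s)>0$, and $\lambda(T-s)^{1/2}\nabla w(s,x)$ is bounded.
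\end{remark}

\section{Optimality of the estimates}\label{sec-opt}

In this Section constants may also depend on $\mu$ and $\omega$.

\subsection{The blow up of the gradient}

Let $t_0=\max\{t\ge0:\lambda(t)=0\}$. The proof of Theorem \ref{teo-lip}(i) shows that $t_0\le d$, and smoothing takes place exactly for $t>t_0$. We suppose $t_0<T$.

\begin{proposition}\label{prop-rate}
Under the assumptions of Theorem \ref{teo-main}(iii), there are $c,C>0$ and $t_1>t_0$ such that for all $t\in(t_0,t_1]$ and $x\in\cald$
\[
c\,\lambda(t)^{-1/2}\le\sup_{\|\bar\phi\|_\infty\le1}\|\nabla P_t[\bar\phi\circ\calp](x)\|_{\cald^*}\le C\,\lambda(t)^{-1/2}.
\]
\end{proposition}
\dim The upper bound is contained in Theorem \ref{teo-main}. The test function in \eqref{lower} does not change when $h$ is replaced by $\eps h$, $\eps>0$. Hence the supremum is at least $c\|\Lambda_t^{-1/2}\calp S_t\|-C$. If $\xi_t$ is a unit eigenvector of $\Lambda_t$ for the eigenvalue $\lambda(t)$, then
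\[
\|\Lambda_t^{-1/2}\calp S_t\|\ge\lambda(t)^{-1/2}\|\xi_t^*\calp S_t\|_{\cald^*}.
\]
Since $\lambda(t)\to0$ as $t\searrow t_0$, it is enough to show that the last norm stays away from $0$.

Suppose that it tends to $0$ along a sequence $t\searrow t_0$, along which we may assume $\xi_t\to\xi$. By right continuity, $S_th\to S_{t_0}h$ pointwise and boundedly, so $\xi^*\calp S_{t_0}=0$. We also have $\Lambda_{t_0}\xi=0$. As in the proof of Theorem \ref{teo-lip}(i), $\xi^*\mu$ is then a nonzero measure carried by $[-d,-t_0]$. This implies $\xi^*\calp S_{t_0}\ne0$, a contradiction.
\qed

\begin{remark}\rm
If $\mu(\{0\})$ has rank $m$, then $\lambda(t)\asymp t$ as $t\to0$ and we recover \eqref{MT}. Under condition (A2) of \cite{MT}, $M(s)/s$ tends to an invertible matrix, so $\lambda(t)\asymp t^3$ and the exact order is $t^{-3/2}$. This agrees with the proofs of Theorems 2.2 and 3.3 in \cite{MT}; the exponent $-1$ displayed in their statements should be read as $-3/2$. Among the new cases, $\mu(d\theta)=|\theta|^{\alpha-1}I\,d\theta$ with $\alpha>0$ gives the order $t^{-\alpha-1/2}$. The choice $\calp x=(x(0),x(-r))$, $0<r\le d$, gives $t_0=r$ and the order $(t-r)^{-1/2}$. Measures vanishing to infinite order at $0$ are covered as well.
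\end{remark}

\subsection{The modulus of continuity}

We finally show that the factor $\Theta$ cannot be reduced, for any $\mu$ and any $\omega$. We do so for $t\le d$, and the example has a time dependent diffusion coefficient. The test functions are Riesz products with imaginary coefficients, a classical device for lacunary series, see \cite{Zy}. A square Dini threshold is also familiar in the theory of elliptic measure, see \cite{FJK}.

\begin{theorem}\label{teo-opt}
Let $0<t\le d\wedge T$ with $\lambda(t)>0$. Let $\omega\equiv1$, or let $\omega$ be as in Hypothesis \ref{ip-om} with $\Theta(0)=\infty$. Take $b=0$, and let $h$ be the constant path equal to $(1,0,\dots,0)$. There is a coefficient $\sigma$, smooth in $x$ for each time, which satisfies Hypothesis \ref{ip}, and in the second case also Hypothesis \ref{ip-om}, such that for some $c>0$
\[
\TV_t(0,\eps h)\ge c\,\eps\,\Theta(\eps)\qquad\text{for all small }\eps>0 .
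\]
Consequently there is $\bar\phi\in C_b(\R^m)$ such that $P_t[\bar\phi\circ\calp]$ has unbounded difference quotients at $0$ in the direction $h$.
\end{theorem}
\dim Here $t$ is fixed, and constants may depend on it. Let $\nu(s)$ be the first row of $N(s)$, so that $\int_0^t|\nu|^2ds=1$. Choose $0=s_0<s_1<\dots<t$ with $\int_{s_k}^t|\nu|^2ds=9^{-k}$, and set
\[
w_k=\omega(3^{-k}),\qquad g_k(\alpha,\beta)=\tfrac12\,w_k3^{-k}\sin(3^k\alpha)\cos(3^k\beta).
\]
For $s\in[s_k,s_{k+1})$ let $\ell_sx$ be the first component of
\[
\Lambda_t^{-1/2}\int_{[-d,0]}\mu(d\theta)\,\Big[x\big(((t+\theta)^+\wedge s_k)-s\big)-x(-s)\Big].
\]
As $s\le d$, the $\ell_s$ are well defined and uniformly bounded linear functionals on $\cald$. As in \eqref{repr}, $\ell_sy_s=\int_0^{s_k}\nu\,dy$. Denoting by $x^1$ the first component of $x$, we define
\[
\sigma(s,x)=\big(1+g_k(x^1(-s),\ell_sx)\big)I\quad\text{for }s\in[s_k,s_{k+1}),\qquad\sigma(s,x)=I\quad\text{for the other }s .
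\]
We have $|g_k|\le1/2$, $|\nabla g_k|\le w_k$ and $|\nabla^2g_k|\le w_k3^k$. So Hypothesis \ref{ip} holds, and $\nabla\sigma(s,\cdot)$ has modulus of continuity at most $Cw_k\min(1,3^kr)$. By \eqref{concave} this is at most $C\omega(r)$.

Put $Y^\eps(s)=\int_0^s\nu\,dy^{\eps h}$, $B(s)=Y^0(s)=\int_0^s\nu\,dW$ and $\Delta_k=B(s_{k+1})-B(s_k)$. Then $B(t)$ is standard Gaussian, $\Delta_k$ has variance $\frac89\,9^{-k}$, and
\[
Y^\eps(t)-B(t)=\sum_{k\ge0}g_k(\eps,Y^\eps(s_k))\,\Delta_k .
\]
Since $|g_k(\eps,\cdot)|\le\eps$, we have $\|Y^\eps(s)-B(s)\|_2\le\eps$ for all $s$. It follows that
\[
\big\|g_k(\eps,Y^\eps(s_k))-\tfrac\eps2w_k\cos(3^kB(s_k))\big\|_2^2\le C\eps^2\min(1,3^k\eps)^2\le C\eps^33^k .
\]
By the orthogonality of martingale increments and Taylor's formula, for $f\in C_b^2(\R)$
\begin{equation}\label{taylor}
\E f(Y^\eps(t))-\E f(B(t))=\frac\eps2\sum_{k\ge0}w_k\,\E\big[f'(B(t))\cos(3^kB(s_k))\Delta_k\big]+O\big(\eps^{3/2}\|f'\|_\infty+\eps^2\|f''\|_\infty\big).
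\end{equation}
Let $\gamma$ be the standard Gaussian density and $\tau_k=1-9^{-k}$. Given $B(t)=z$, the variable $B(s_k)$ is Gaussian with mean $\tau_kz$ and variance $\tau_k9^{-k}$. We integrate by parts, first in $\Delta_k$ and then in $z$, and we use $3^k\tau_k=3^k-3^{-k}$:
\begin{align}
\E\big[f'(B(t))\cos(3^kB(s_k))\Delta_k\big]&=\tfrac89\,9^{-k}\,\E\big[f''(B(t))\cos(3^kB(s_k))\big]\nonumber\\
&=\tfrac89\,9^{-k}e^{-\tau_k/2}\int_\R f(z)\big(\cos(3^k\tau_kz)\gamma(z)\big)''dz\nonumber\\
&=-\frac8{9\sqrt e}\int_\R f(z)\cos(3^kz)\gamma(z)\,dz+O(3^{-k}\|f\|_\infty).\label{mode}
\end{align}

Now let $K$ be such that $3^K\le\eps^{-1/2}<3^{K+1}$, and define
\[
\Sigma=\Big(\sum_{k=0}^Kw_k^2\Big)^{1/2},\qquad f_0(z)=\operatorname{Im}\prod_{k=0}^K\Big(1+i\,\frac{w_k}\Sigma\cos(3^kz)\Big),\qquad
f(z)=\frac{f_0(z)}{\sum_{j\in\mathbb Z}\gamma(z+2\pi j)} .
\]
The function $f_0$ is a trigonometric polynomial of degree less than $3^{K+1}$, and $|f_0|\le\sqrt e$. The denominator of $f$ is smooth, positive and periodic. By Bernstein's inequality, $\|f\|_\infty\le C$, $\|f'\|_\infty\le C\eps^{-1/2}$ and $\|f''\|_\infty\le C\eps^{-1}$. So the remainder in \eqref{taylor} is $O(\eps)$. An integer has only one expansion in base $3$ with digits in $\{-1,0,1\}$, hence
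\[
\int_\R f(z)\cos(3^kz)\gamma(z)\,dz=\int_0^{2\pi}f_0(z)\cos(3^kz)\,dz=\frac{\pi w_k}\Sigma\,1_{\{k\le K\}} .
\]
From \eqref{taylor} and \eqref{mode} we get
\[
\E f(Y^\eps(t))-\E f(B(t))=-\frac{4\pi}{9\sqrt e}\,\eps\,\Sigma+O(\eps).
\]
Since $\omega$ is nondecreasing,
\[
\Sigma^2\log3\ge\int_{\sqrt\eps}^1\frac{\omega(r)^2}r\,dr=\frac12\int_\eps^1\frac{\omega(\sqrt r)^2}r\,dr\ge\frac12\big(\Theta(\eps)^2-1\big).
\]
By \eqref{repr}, the first component of $F^{\eps h}$ is $Y^\eps(t)+c_0\eps$, for a constant $c_0\in\R$. The laws of $B(t)$ and $B(t)+c_0\eps$ are at distance $O(\eps)$ in total variation. Therefore $\TV_t(0,\eps h)\ge c\eps\Theta(\eps)-C\eps$, and the first assertion follows because $\Theta(\eps)\to\infty$.

The second assertion follows from the uniform boundedness principle, applied to the functionals $\bar\phi\mapsto\eps^{-1}\big(P_t[\bar\phi\circ\calp](\eps h)-P_t[\bar\phi\circ\calp](0)\big)$ on $C_b(\R^m)$.
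\qed

\end{document}
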